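# A mixed finite volume scheme without shape regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Droniou and Eymard proved that their mixed finite volume scheme converges, with order at best 1/2, on shape-regular meshes with boundedly many faces per cell. We keep their unknowns and conservation equations, use a consistent penalisation, and add one term coupling face neighbours. The resulting scheme satisfies error estimates on every mesh of convex polytopes, with constants independent of the mesh. For example, for smooth solutions it is first order on every mesh with $O(h^{-d})$ cells, whatever their shapes. Without the added term this fails for every penalisation. We also find the sharp rates of the original scheme and answer negatively its authors' question on convergence without penalisation.

## 1. Setting and previous results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz polytopal domain. Let $\Lambda$ be a bounded measurable matrix field with $\Lambda\xi\cdot\xi\ge\alpha|\xi|^2$, $\alpha>0$, and let $f\in L^2(\Omega)$. Let $\bar u\in H^1_0(\Omega)$ solve
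$$-\operatorname{div}q=f,\qquad q=\Lambda\nabla\bar u .$$
We write $\|\cdot\|_A$ for the $L^2(A)$ norm and omit $A=\Omega$.

A *mesh* is an admissible discretisation in the sense of [1]: a partition of $\Omega$ into $N$ open convex polytopes $K$, each with a point $x_K\in K$. The boundary $\partial K$ is divided into flat faces $\sigma\in\mathcal E_K$, each lying in $\partial\Omega$ or shared with one other cell $L$. **On a boundary face, every quantity indexed by $L$ is zero.**

Let $h_K=\operatorname{diam}K$ and $h=\max h_K$. Let $x_\sigma$ be the centroid of $\sigma$, $n_{K\sigma}$ its outer normal, and $\Lambda_K$ the mean of $\Lambda$ on $K$. A family of meshes is *regular* if $h_K/\operatorname{inradius}(K)$ and $\#\mathcal E_K$ are uniformly bounded.

The unknowns are piecewise constant functions $u=(u_K)$ and $v=(v_K)$, and fluxes $F_{K\sigma}$. Let $U$ be the piecewise affine function $U_K(x)=u_K+v_K\cdot(x-x_K)$. The equations of [1] are
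$$F_{K\sigma}+F_{L\sigma}=0\ \text{ on interior faces},\qquad -\sum_{\sigma\in\mathcal E_K}F_{K\sigma}=\int_Kf,\tag{1}$$
$$U_K(x_\sigma)+P_{K\sigma}=U_L(x_\sigma)+P_{L\sigma}\ \text{ on all faces},\tag{2}$$
$$|K|\Lambda_Kv_K=\sum_{\sigma\in\mathcal E_K}F_{K\sigma}(x_\sigma-x_K).\tag{3}$$
The *original scheme* takes $P_{K\sigma}=\nu_K|K|F_{K\sigma}$ with $\nu_K=\nu_0h_K^\beta$, $\nu_0>0$. Put
$$\gamma=\beta+2d-2,\qquad \kappa=\min(\gamma,2-\gamma).$$

For regular meshes and $0<\gamma<2$, Theorem 2.2 of [1] gives $v\to\nabla\bar u$ strongly and $u\to\bar u$ weakly in $L^2$. For $\Lambda\in C^1$ and $\bar u\in C^2$, Theorem 2.3 gives
$$\|v-\nabla\bar u\|+\|u-\bar u\|\le Ch^{\kappa/2}.\tag{4}$$
Convergence for $\nu=0$ is posed as an open problem in [1, §5.2].

The closest later results known to me are the following.

* **Round cells.** The hybrid mimetic mixed (HMM) schemes [2] keep (1) and (3) and use a consistent penalisation. On shape-regular meshes they have order $h$, and order $h^2$ in $L^2$ under further assumptions [2, 3]. For the related hybrid high-order method, Droniou and Yemm [4] removed all conditions on the number and size of faces. Their cells must still have inradius comparable to diameter.
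* **Thin polytopes.** Cao and Chen [5] allow thin cells with boundedly many faces, if each lies in an isotropic patch to which the stencil is enlarged. They note that their analysis excludes cutting a square into an unbounded number of slabs.
* **Simplices.** Crouzeix–Raviart and Raviart–Thomas elements converge under a circumradius condition [6] and can diverge otherwise [7]. Modified conforming elements handle isolated degenerate cells [8] and bands of them [9]. Zhang and Zhang [10] report a weak Galerkin method for Poisson's equation that converges on arbitrary triangular and tetrahedral meshes.

## 2. Results

### The new scheme

Keep (1) and (2), with the HMM-type penalisation
$$P_{K\sigma}=h_K\Big(\frac{F_{K\sigma}}{|\sigma|}-\xi_K\cdot n_{K\sigma}\Big),\qquad 
\xi_K=\Big(\sum_{\sigma\in\mathcal E_K}|\sigma|n_{K\sigma}n_{K\sigma}^T\Big)^{-1}\sum_{\sigma\in\mathcal E_K}F_{K\sigma}n_{K\sigma}.\tag{5}$$
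Replace (3) by
$$|K|\Lambda_Kv_K+\sum_{\sigma\in\mathcal E_K}A_\sigma(v_K-v_L)=\sum_{\sigma\in\mathcal E_K}F_{K\sigma}(x_\sigma-x_K),\tag{6}$$
where
$$A_\sigma=\frac1{h_K+h_L}\int_\sigma(x-x_\sigma)(x-x_\sigma)^T .$$
The added term acts only on tangential jumps of $v$. There is no parameter to tune and no patch to construct.

The estimates involve two effective mesh sizes. With $Q_K=x_K+(-h_K,h_K)^d$, set
$$\eta^2=\sup_{x\in\mathbb R^d}\sum_Kh_K^2\,\mathbf 1_{Q_K}(x),\qquad \bar\eta^2=\sum_Kh_K^3|\partial K|.\tag{7}$$
Neither involves inradii, angles or numbers of faces.

**Theorem 1 (error estimates).** On every mesh, the scheme (1), (2), (5), (6) has a unique solution. The following hold, with $C$ depending only on $\Omega$ and $\Lambda$.

(a) If $M=\max_K\big(\|D^2\bar u\|_{L^\infty(K)}+\|\nabla q\|_{L^\infty(K)}\big)$ is finite, then
$$\|v-\nabla\bar u\|\le CM\bar\eta .$$

(b) If $\bar u\in H^2(\Omega)$ and $q\in H^1(\Omega)^d$, then
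$$\|v-\nabla\bar u\|+\frac{\|u-\bar u\|}{1+\eta}\le C\eta\,\big(\|\bar u\|_{H^2}+\|q\|_{H^1}\big).$$

(c) If $\Omega$ is convex, $\Lambda$ is Lipschitz, $f\in H^1(\Omega)$ and each $x_K$ is the centroid of $K$, then
$$\|U-\bar u\|\le C\eta^2\|f\|_{H^1}.$$

**Theorem 2 (convergence).** Consider any sequence of meshes with $\eta$ bounded and $\bar\eta\to0$. For all $\Lambda$ and $f$ as in Section 1, $u\to\bar u$ and $v\to\nabla\bar u$ strongly in $L^2$.

### Which meshes are covered

Convexity gives $|\partial K|\le2d\,h_K^{d-1}$. Hence
$$h\le\eta,\qquad \bar\eta\le C\eta,\qquad \bar\eta\le(2dNh^d)^{1/2}\,h,\tag{8}$$
where the second bound follows by integrating the first sum in (7). Thus **Theorem 1(a) gives order $h$ on all meshes with $N=O(h^{-d})$**, and convergence whenever $N=o(h^{-d-2})$.

Next take a mesh of size $h_0$ whose cells satisfy $h_T^d\le\theta|T|$. Cut each cell arbitrarily into at most $m$ convex polytopes. Then
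$$\eta^2\le\tfrac43\,8^d\,m\,\theta\,h_0^2 .\tag{9}$$
Indeed, fix $x$ and $t=2^{-j}h_0$. Suppose that $t/2<h_T\le t$ and that $T$ has a piece $K$ with $x\in Q_K$. Then $T\subset x+(-2t,2t)^d$. By volume there are at most $8^d\theta$ such cells, each contributing at most $mt^2$. Summing over $j$ gives (9).

With $m=1$, every mesh family allowed in [1] has $\eta\le Ch$, so Theorem 1 gives orders $h$ and $h^2$. These orders survive arbitrary cuts with $m$ bounded. Convergence holds whenever $m\theta=o(h_0^{-2})$.

### Necessity, and the original scheme

**Theorem 3.** Let $\Omega=(0,1)^2$ and $\Lambda=I$.

(a) There are triangulations with $h\to0$ and $\eta\le Ch$ on which, for $\bar u=\sin\pi x\sin\pi y$, no sequence $(v,F)$ satisfying (1) and (3) has $v\to\nabla\bar u$ in $L^2$. This covers the original scheme and every HMM scheme in mixed form.

(b) There are meshes with $h\to0$, $N=O(h^{-4})$ and $\eta,\bar\eta$ bounded on which the conclusion of Theorem 2 fails for every $f\ne0$.

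**Theorem 4.** Consider the original scheme on regular meshes with $h\le1$.

(a) If $d\le3$, $\Omega$ is convex, $\Lambda$ is Lipschitz and $0<\gamma<2$, then
$$\|v-\nabla\bar u\|\le Ch^{\kappa/2}\|f\|,\qquad \|u-\bar u\|\le Ch^{\kappa}\|f\|.$$
Here $C$ also depends on $\gamma$, $\nu_0$ and the mesh regularity.

In (b) and (c), let $\Omega=(0,1)^2$ and $\Lambda=I$.

(b) For each $\gamma\in(0,2)$, neither exponent can be increased, even for $\bar u\in C^2(\overline\Omega)$.

(c) There is a regular sequence with $h\to0$ on which, if $\nu=0$ or $\gamma>2$, both $u$ and $v$ tend to **zero** in $L^2$ for every $f$. The convergence theorem of [1] also fails on it for $\gamma=2$ and for $\gamma\le0$.

So under elliptic regularity the exponent for $u$ in (4) doubles. The exponent for $v$ can be improved only by changing the scheme.

**Credit and scope.** The added term is related to the jump penalty of Hansbo and Larson [11]. By (12) below, the stabilisation is a reduced form of that of Mu, Wang and Ye [12], whose analysis assumes shape regularity. Trace estimates on a surrounding cell are familiar from unfitted methods [13]. The abstract error arguments are the standard ones of Strang and Aubin–Nitsche. The new points are the shape-independent estimates and Theorems 3 and 4.

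Our estimates do not subsume results that exploit the alignment of very thin cells. We make no claim about conditioning.

## 3. Proofs of Theorems 1 and 2

### 3.1 Variational form

The divergence theorem gives
$$\sum_{\sigma\in\mathcal E_K}|\sigma|n_{K\sigma}=0,\qquad \sum_{\sigma\in\mathcal E_K}|\sigma|(x_\sigma-x_K)n_{K\sigma}^T=|K|I.\tag{10}$$
Let $X$ be the space of families $w=((w_K),(w_\sigma))$ with $w_\sigma=0$ on boundary faces. Define
$$\nabla_Kw=\frac1{|K|}\sum_{\sigma\in\mathcal E_K}|\sigma|w_\sigma n_{K\sigma},\quad W_K(x)=w_K+\nabla_Kw\cdot(x-x_K),\quad \delta_{K\sigma}w=w_\sigma-W_K(x_\sigma).$$
By (10), $\sum_\sigma|\sigma|(\delta_{K\sigma}w)n_{K\sigma}=0$. Let $\Pi w$, $\nabla_hw$ and $W$ equal $w_K$, $\nabla_Kw$ and $W_K$ on $K$. Put
$$s(w,w')=\sum_K\sum_{\sigma\in\mathcal E_K}\frac{|\sigma|}{h_K}\,\delta_{K\sigma}w\,\delta_{K\sigma}w'+\sum_\sigma A_\sigma(\nabla_Kw-\nabla_Lw)\cdot(\nabla_Kw'-\nabla_Lw'),$$
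$$|w|_s^2=s(w,w),\qquad \|w\|_h^2=\|\nabla_hw\|^2+|w|_s^2 .$$

Given a solution of the scheme, let $u_\sigma$ be the common value in (2), and put $\underline u=((u_K),(u_\sigma))\in X$. By (5), $\sum_\sigma|\sigma|P_{K\sigma}n_{K\sigma}=0$. Hence $\nabla_K\underline u=v_K$ and $\delta_{K\sigma}\underline u=P_{K\sigma}$. For $w\in X$, (1) gives
$$\int f\,\Pi w=\sum_{K,\sigma}F_{K\sigma}(w_\sigma-w_K)=\sum_{K,\sigma}F_{K\sigma}\big(\delta_{K\sigma}w+\nabla_Kw\cdot(x_\sigma-x_K)\big).$$
Insert (5) in the first term, where $\xi_K$ drops out, and (6) in the second. This yields
$$\int\Lambda v\cdot\nabla_hw+s(\underline u,w)=\int f\,\Pi w\qquad(w\in X).\tag{11}$$

The stabilisation has the following characterisation:
$$|w|_s^2=\min_\psi\sum_Kh_K^{-1}\|\psi-W_K\|_{\partial K}^2 .\tag{12}$$
The minimum is over $L^2$ functions on the union of the faces that vanish on $\partial\Omega$ and have mean $w_\sigma$ on each $\sigma$.

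To prove (12), split $\psi-W_K$ on $\sigma$ into its mean $\delta_{K\sigma}w$ and its mean-free part. The means give the first sum in $s$. For the mean-free parts on an interior face, use
$$\min_t\Big(\frac{(t-a)^2}{h_K}+\frac{(t-b)^2}{h_L}\Big)=\frac{(a-b)^2}{h_K+h_L}$$
pointwise, with $a=\nabla_Kw\cdot(x-x_\sigma)$ and $b=\nabla_Lw\cdot(x-x_\sigma)$. The minimiser is a fixed linear combination of $a$ and $b$, so it has mean zero. On boundary faces $\psi=0$ and the identity is immediate.

### 3.2 A trace inequality for arbitrary convex cells

**Lemma 5.** For $g\in H^1(Q_K)$,
$$\|g\|_{\partial K}^2+\frac{|\partial K|}{|K|}\|g\|_K^2\le C_d\,T(g),\qquad T(g)=h_K^{-1}\|g\|_{Q_K}^2+h_K\|\nabla g\|_{Q_K}^2 .$$

*Proof.* By density, take $g$ smooth. On an interval of length $2h_K$,
$$\sup g^2\le\frac{3}{2h_K}\int g^2+h_K\int (g')^2 .$$
Let $K'\subset Q_K$ be any convex polytope. Almost every line parallel to the $i$-th axis meets $\partial K'$ at most twice. Integrating over these lines gives $\int_{\partial K'}g^2|n_i|\le3T(g)$. Since $\sum_i|n_i|\ge1$, we obtain $\|g\|_{\partial K'}^2\le3d\,T(g)$.

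Apply this to $K$ and to the convex polytopes $K_t=\{x\in K:\operatorname{dist}(x,\partial K)>t\}$. If $\rho$ is the inradius of $K$, the coarea formula gives
$$\|g\|_K^2=\int_0^\rho\|g\|^2_{\partial K_t}\,dt\le3d\rho\,T(g).$$
Finally $\rho|\partial K|\le d|K|$, by decomposing $K$ into pyramids with apex at an incentre. ∎

### 3.3 Consistency

Extend functions in $H^1(\Omega)$ and $H^2(\Omega)$ boundedly to $\mathbb R^d$. By (7), $\sum_Kh_K^2\|g\|_{Q_K}^2\le\eta^2\|g\|^2_{\mathbb R^d}$. Also $\sum_Kh_K^2|K|\le\bar\eta^2$, since $|K|\le h_K|\partial K|$.

**Integration by parts.** For $p\in H(\operatorname{div};\Omega)$, set
$$E(p,w)=\int p\cdot\nabla_hw+\int W\operatorname{div}p .$$
Suppose that $p$ is $H^1$ on each cell, and let $\psi$ attain (12). Then $\sum_K\int_{\partial K}\psi\,p\cdot n=0$. Moreover $\int_{\partial K}(W_K-\psi)n=0$, by the definition of $\nabla_Kw$. So for arbitrary constant vectors $c_K$,
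$$E(p,w)=\sum_K\int_{\partial K}(W_K-\psi)(p-c_K)\cdot n .$$
Therefore $|E(p,w)|^2\le|w|_s^2\sum_Kh_K\|p-c_K\|^2_{\partial K}$.

If $p\in H^1(\Omega)^d$, take $c_K$ to be the mean of $p$ on $Q_K$, and use Lemma 5 and Poincaré's inequality on the cube. If $p$ is Lipschitz on each cell, take $c_K=p(x_K)$. We get, respectively,
$$|E(p,w)|\le C\eta\|p\|_{H^1}|w|_s,\qquad |E(p,w)|\le\bar\eta\max_K\|\nabla p\|_{L^\infty(K)}\,|w|_s .\tag{13}$$

**Interpolation.** For $\phi\in H^1_0(\Omega)$, let $\Phi_K$ be the affine function such that $\phi-\Phi_K$ and its gradient have mean zero on $K$. Define $I\phi\in X$ by the cell values $\Phi_K(x_K)$ and the face means of $\phi$. By the divergence theorem $\nabla_KI\phi=\nabla\Phi_K$, so the piecewise affine function associated with $I\phi$ is $\Phi$.

The Poincaré constant of any convex $K$ is at most $h_K/\pi$ [14]. Hence
$$\|\nabla\phi-\nabla_hI\phi\|_K\le h_K\|D^2\phi\|_K,\qquad \|\phi-\Pi I\phi\|_K\le2h_K\|\nabla\phi\|_K .\tag{14}$$
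We claim that, whenever the right sides are finite,
$$|I\phi|_s\le C\eta\|\phi\|_{H^2},\qquad |I\phi|_s\le\bar\eta\max_K\|D^2\phi\|_{L^\infty(K)}.\tag{15}$$

Taking $\psi=\phi$ in (12) gives $|I\phi|_s^2\le\sum_Kh_K^{-1}\|\phi-\Phi_K\|^2_{\partial K}$. The second bound follows because $|\phi-\Phi_K|\le h_K^2\|D^2\phi\|_{L^\infty(K)}$ on $K$.

For the first, subtract an affine function from $\phi$ to obtain $g$ such that $g$ and $\nabla g$ have mean zero on $Q_K$. With $\langle\cdot\rangle$ denoting means over $K$,
$$\phi-\Phi_K=g-\langle g\rangle-\langle\nabla g\rangle\cdot(x-\langle x\rangle).$$
Lemma 5, applied to $g$ and $\nabla g$, and Poincaré's inequality on $Q_K$ give
$$\|\phi-\Phi_K\|_{\partial K}^2\le3\|g\|_{\partial K}^2+3\frac{|\partial K|}{|K|}\big(\|g\|_K^2+h_K^2\|\nabla g\|_K^2\big)\le Ch_K^3\|D^2\phi\|_{Q_K}^2 .$$
Summing proves (15).

### 3.4 Stability and unique solvability

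As in [1], solve a Poisson problem on a ball containing $\overline\Omega$ to obtain $p$ with $\operatorname{div}p=W$ in $\Omega$ and $\|p\|_{H^1}\le C\|W\|$. Then $\|W\|^2=E(p,w)-\int p\cdot\nabla_hw$. By (13) and $\|W-\Pi w\|\le h\|\nabla_hw\|$,
$$\|W\|+\|\Pi w\|\le C(1+\eta)\|w\|_h .\tag{16}$$

The scheme is a square linear system. If $f=0$, (11) gives $\|\underline u\|_h=0$. Thus $v=0$, $P=0$ and, by (16), $u=0$. By (5), $F_{K\sigma}=|\sigma|\xi_K\cdot n_{K\sigma}$. Then (6) and (10) give $\xi_K=0$, so $F=0$. The scheme therefore has a unique solution.

### 3.5 Error estimates

Put $B(g,w)=\int g\,(W-\Pi w)$, so that
$$|B(g,w)|\le\Big(\sum_Kh_K^2\|g\|_K^2\Big)^{1/2}\|\nabla_hw\|.$$
Since $\operatorname{div}q=-f$, equation (11) is equivalent to
$$\int\Lambda(v-\nabla\bar u)\cdot\nabla_hw+s(\underline u,w)=-E(q,w)-B(f,w).\tag{17}$$
Test with $w=\underline u-I\phi$, for any $\phi\in H^1_0$. Coercivity and the triangle inequality give
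$$\|v-\nabla\bar u\|+|\underline u|_s+\|\underline u-I\phi\|_h\le C\Big(\|\nabla\bar u-\nabla_hI\phi\|+|I\phi|_s+\sup_{w\ne0}\frac{|E(q,w)+B(f,w)|}{\|w\|_h}\Big).\tag{18}$$
With $\phi=\bar u$, the bounds (13)–(16) prove Theorem 1(a) and (b).

For (c), let $z\in H_0^1$ solve $-\operatorname{div}p=U-\bar u$ with $p=\Lambda^T\nabla z$. Elliptic regularity on convex domains [15, Theorem 3.2.1.2] gives
$$\|\bar u\|_{H^2}+\|q\|_{H^1}\le C\|f\|,\qquad \|z\|_{H^2}+\|p\|_{H^1}\le C\|U-\bar u\|.$$
(The skew part of a Lipschitz $\Lambda$ contributes only a bounded first-order term.) By the definition of $E$,
$$\|U-\bar u\|^2=\int\Lambda(v-\nabla\bar u)\cdot\nabla z-E(p,\underline u).$$
Using (17) with $w=Iz$, we get
$$\|U-\bar u\|^2=\int\Lambda(v-\nabla\bar u)\cdot(\nabla z-\nabla_hIz)-s(\underline u,Iz)-E(q,Iz)-E(p,\underline u)-B(f,Iz).\tag{19}$$
By (13)–(15) and (18), each of the first four terms is at most $C\eta^2\|f\|\,\|U-\bar u\|$.

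When $x_K$ is the centroid, $W-\Pi w$ has mean zero on every cell. We may then subtract the cell means of $f$ in $B$, which gives $|B(f,Iz)|\le h^2\|\nabla f\|\,\|\nabla z\|$. This proves (c). ∎

### 3.6 Proof of Theorem 2

Let $E'(p,w)=\int p\cdot\nabla_hw+\int\Pi w\operatorname{div}p$. Then $E'(q,w)=E(q,w)+B(f,w)$. Since $\eta$ is bounded, (16) gives
$$|E'(p,w)|\le C\|p\|_{H(\operatorname{div})}\|w\|_h .$$
For $p\in C^\infty(\overline\Omega)^d$, (13) and the bound on $B$ give $|E'(p,w)|\le C_p\bar\eta\|w\|_h$. Such fields are dense in $H(\operatorname{div};\Omega)$, so the supremum in (18) tends to zero.

For $\phi\in C_c^\infty(\Omega)$, (14) and (15) show that $\|\nabla\phi-\nabla_hI\phi\|$, $\|\phi-\Pi I\phi\|$ and $|I\phi|_s$ are $O(\bar\eta)$. By (16) and (18),
$$\limsup\big(\|v-\nabla\bar u\|+\|u-\bar u\|\big)\le C\|\bar u-\phi\|_{H^1}.$$
Let $\phi\to\bar u$ in $H^1_0$. ∎

## 4. Proof of Theorem 3

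In all examples $\ell=1/n$ with $n\to\infty$, and every $h_K$ is comparable to $\ell$. Constants $c,C>0$ are independent of $n$.

**(a)** We use one band of flat triangles, a known obstruction for conforming elements [16]. Let $\rho=\ell^5$. Divide $(0,1)\times(\rho,1)$ into $n\times n$ equal rectangles and cut each along a diagonal. Triangulate the remaining strip by the zigzag through
$$(0,\rho),\ (\ell/2,0),\ (\ell,\rho),\ \dots,\ (1,\rho).$$
The squares $Q_K$ have bounded overlap, so $\eta\le Ch$.

Suppose that (1) and (3) hold and $v\to\nabla\bar u$. Let $p\in H(\operatorname{div})$ be the lowest-order Raviart–Thomas field with fluxes $F$. On $K$,
$$p=(a_K,b_K)-\tfrac12f_K\,(x,y),$$
where $f_K$ is the mean of $f$. By (3) and the divergence theorem, $v_K$ differs from the mean of $p$ on $K$ by at most $h_K|f_K|$. So $|p-v|\le C\ell$, and $p\to\nabla\bar u$ in $H(\operatorname{div})$. The normal trace $p_2(\cdot,0)$ therefore converges to $\pi\sin\pi x$ as a distribution on $(0,1)$.

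This trace is piecewise constant, with values among the $b_K$ of the strip. Consecutive strip triangles $K,L$ share an edge of slope $\pm2\rho/\ell$ with an endpoint on $y=0$. Continuity of $p\cdot n$ at that endpoint gives
$$|b_K-b_L|\le\frac{2\rho}{\ell}\big(|v_K|+|v_L|+C\ell\big).$$
The strip contains $2n+1$ triangles, each of area at least $\ell\rho/4$. By Cauchy–Schwarz,
$$\operatorname{osc}\,p_2(\cdot,0)\le C\big(\rho^{1/2}\ell^{-2}\|v\|+\rho/\ell\big)\to0 .$$
The limit of the trace is thus constant, a contradiction.

**(b)** Let $n$ be even and divide $\Omega$ into $n^3$ rows of height $\ell^3$. Cut odd rows at $x\in\ell\mathbb Z$ and even rows at $x\in\ell(\mathbb Z+\frac12)$. Each point lies in $O(\ell^{-2})$ squares $Q_K$, so $\eta$ and $\bar\eta$ are bounded.

Suppose that $u\to\bar u$ and $v\to\nabla\bar u$. Then $|\underline u|_s^2=\int fu-\|v\|^2\to0$. Consecutive cells $K,K'$ of an odd row both share a horizontal face with the same cell of the next row. On those faces $A_\sigma\ge c\ell^2e_1e_1^T$. Summing over all such pairs,
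$$\ell^2\sum(v_{K,1}-v_{K',1})^2\le C|\underline u|_s^2 .$$

Let $O$ be the union of the odd rows. On each of them, let $g$ equal the value of $v_1$ in its first cell. Cauchy–Schwarz gives $\|v_1-g\|_O^2\le C|\underline u|_s^2\to0$. Since $g$ does not depend on $x$, we have $\int_Og\,\partial_x\bar u=0$. Hence $\|\partial_x\bar u\|_O\to0$. But $\mathbf 1_O\to\frac12$ weakly-$*$, so $\partial_x\bar u=0$. Thus $\bar u=0$ and $f=0$. ∎

## 5. Proof of Theorem 4

### 5.1 Upper bounds

For piecewise affine $W$, put $\Pi W|_K=W_K(x_K)$ and $[W]_{K\sigma}=W_K(x_\sigma)-W_L(x_\sigma)$. For fluxes $G$ satisfying the first equation of (1), put
$$RG|_K=|K|^{-1}\sum_{\sigma\in\mathcal E_K}G_{K\sigma}(x_\sigma-x_K).$$
Products such as $G_{K\sigma}[W]_{K\sigma}$ do not depend on the side chosen, so we drop the indices. Regrouping by cells,
$$\sum_\sigma G\,[W]=\int RG\cdot\nabla_hW+\sum_KW_K(x_K)\sum_{\sigma\in\mathcal E_K}G_{K\sigma}.\tag{20}$$

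Equation (2) reads $[U]=-\mu_\sigma F$, with $\mu_\sigma=\nu_K|K|+\nu_L|L|$. Taking $G=F$ in (20) gives (11) on the space of piecewise affine functions, now with
$$s(U,W)=\sum_\sigma\mu_\sigma^{-1}[U][W].$$
This is a penalty method of the type studied in [17]. The relations (17)–(19) remain valid with $\underline u=U$ and $I\phi=\Phi$. If $\nu=0$, then $[U]=0$; we set $|U|_s=0$, and (11) still holds with $W=U$.

On regular meshes $\nu_K|K|\simeq h_K^{\gamma+2-d}$. The proof of (9) also gives $\sum_Kh_K^t\mathbf 1_{Q_K}\le C_th^t$ for every $t>0$. For any constant vectors $c_K$,
$$E(p,W)=\sum_\sigma[W]\int_\sigma p\cdot n+\sum_{K,\sigma}\int_\sigma\big((p-c_K)\cdot n_{K\sigma}\big)\,\nabla W_K\cdot(x-x_\sigma).$$
The first sum is at most $C|W|_s\big(\sum_Kh_K^{\gamma+1}\|p\|^2_{\partial K}\big)^{1/2}$. The second is at most $C\|\nabla_hW\|\big(\sum_Kh_K\|p-c_K\|^2_{\partial K}\big)^{1/2}$. Choosing $c_K$ as for (13), we obtain for every $\gamma>0$
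$$\begin{aligned}|E(p,W)|&\le C\|p\|_{H^1}\big(h^{\gamma/2}|W|_s+h\|\nabla_hW\|\big),\\ |E(p,W)|&\le C\big(h^{\gamma/2}\|p\|_\infty|W|_s+h\|\nabla p\|_\infty\|\nabla_hW\|\big).\end{aligned}\tag{21}$$
These also hold for $W=U$ when $\nu=0$. As in Section 3.4, they imply $\|u\|\le C(\|v\|+|U|_s)$. Testing (11) with $U$ then gives
$$\|u\|+\|v\|+|U|_s\le C\|f\|.\tag{22}$$

Let $d\le3$. The formula for $\phi-\Phi_K$ in Section 3.3, the bound $|K|\ge ch_K^d$ and Sobolev's embedding on $Q_K$ give
$$\|\phi-\Phi_K\|_{L^\infty(K)}^2\le Ch_K^{4-d}\|D^2\phi\|_{Q_K}^2 .$$
Since $\#\mathcal E_K$ is bounded, for $\gamma<2$ we get
$$|\Phi|_s^2\le C\sum_Kh_K^{2-\gamma}\|D^2\phi\|^2_{Q_K}\le Ch^{2-\gamma}\|\phi\|_{H^2}^2 .$$
Now (18) gives $\|v-\nabla\bar u\|+|U|_s\le Ch^{\kappa/2}\|f\|$. Since $\kappa\le1$, every term on the right of (19) is at most $Ch^\kappa\|f\|\,\|U-\bar u\|$. Together with $\|u-U\|\le h\|v\|$, this proves (a).

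### 5.2 The octagon mesh and part (c)

Start from the square grid of side $\ell$. At every grid vertex $z$, make $\Omega\cap\{|x-z|_1<\ell/4\}$ a cell, called a diamond. What remains of each square is an octagon. Take centroids as the points $x_K$. These meshes are regular.

Put $J^2=\sum_\sigma[U]^2\le C\ell^\gamma|U|_s^2$. We claim that, for $\chi\in C_c^\infty(\Omega)$,
$$\Big|\int u\,\partial_{xy}\chi\Big|\le C\ell^{-1}\|\chi\|_\infty J+C\ell\,\|\partial_{xy}\chi\|_\infty(\|v\|+J).\tag{23}$$

Place the origin at an interior vertex $z$. For $\epsilon\in\{\pm1\}^2$, let $U_\epsilon$ be the affine function on the octagon centred at $\epsilon\ell/2$, with central value $u_\epsilon$. Then
$$U_\epsilon(\epsilon\ell/8)=\tfrac34U_\epsilon(\epsilon_1\ell/2,0)+\tfrac34U_\epsilon(0,\epsilon_2\ell/2)-\tfrac12u_\epsilon .$$
Multiply by $\epsilon_1\epsilon_2$ and sum over $\epsilon$.

The points $\epsilon\ell/8$ are the face midpoints of the diamond at $z$. The corresponding signed sum of the diamond's affine function is zero, so the left side becomes a signed sum of four jumps. The first two terms on the right become jumps between octagons. Hence $d_z=\sum_\epsilon\epsilon_1\epsilon_2u_\epsilon$ satisfies $\sum_zd_z^2\le CJ^2$.

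Let $\tilde u$ extend each octagon's value $u_K$ to its whole square. Integrating over each square gives $\int\tilde u\,\partial_{xy}\chi=\sum_z\chi(z)d_z$. Comparing adjacent cells gives $\|u-\tilde u\|\le C\ell(\|v\|+J)$. Cauchy–Schwarz now proves (23).

**The cases $\nu=0$ and $\gamma>2$.** By (22), $J=o(\ell)$ and $(u,v)$ is bounded. Let $(u_*,v_*)$ be a weak limit point. By (21),
$$\int v_*\cdot p+\int u_*\operatorname{div}p=0\qquad\text{for all }p\in C^\infty(\overline\Omega)^2,$$
so $u_*\in H^1_0$. By (23), $\partial_{xy}u_*=0$, that is, $u_*=a(x)+b(y)$. The boundary condition forces $u_*=0$. Thus $\|v\|^2+|U|_s^2=\int fu\to0$, and then $\|u\|\to0$.

**The case $\gamma\le0$.** Convergence would give $\sum\mu_\sigma F^2=\int fu-\|v\|^2\to0$. Since $\mu_\sigma\ge c$, equation (3) gives $\|v\|^2\le C\sum F^2\to0$. This is impossible unless $f=0$.

The case $\gamma=2$ is treated next.

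### 5.3 Lower bound for the gradient when $1\le\gamma\le2$

On the octagon mesh, take
$$k=\lceil\ell^{\gamma/2-1}\rceil,\qquad \bar u=k^{-2}\sin\pi kx\,\sin\pi ky .$$
Then $\|\bar u\|_{C^2}\le C$ and $k\ell\to0$. We claim that $\liminf k\|v-\nabla\bar u\|>0$.

Otherwise, along a subsequence, $\|v-\nabla\bar u\|=o(1/k)$ and $\|v\|=O(1/k)$. Test (17) with $U$ and use (21):
$$|U|_s^2\le o(k^{-2})+C\ell^{\gamma/2}k^{-1}|U|_s+C\ell/k .$$
So $|U|_s=o(1/k)$ and $J=o(\ell)$.

Fix a nonzero $\zeta\ge0$ in $C_c^\infty(\Omega)$ and put $\chi=\zeta\cos\pi kx\cos\pi ky$. By (23), $\int u\,\partial_{xy}\chi\to0$. With $p=(\partial_y\chi,0)$, (21) also gives
$$\int(u-\bar u)\,\partial_{xy}\chi=-\int(v-\nabla\bar u)\cdot p+E(p,U)-B(\operatorname{div}p,U)\to0 .$$
But $\int\bar u\,\partial_{xy}\chi=\pi^2\int\zeta\cos^2\pi kx\cos^2\pi ky\ge c$. This contradiction proves the claim.

For $\gamma=2$ we have $k=1$, which completes (c).

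For $1\le\gamma<2$, consider the bounded linear maps $\bar u\mapsto v-\nabla\bar u$ on the Banach space of $C^2(\overline\Omega)$ functions vanishing on $\partial\Omega$. For large $n$ their norms are at least $c\ell^{\kappa/2}$. By the uniform boundedness principle, there is a fixed $\bar u$ for which $\ell^{-\kappa/2}(\log n)\|v-\nabla\bar u\|$ is unbounded. So the exponent $\kappa/2$ cannot be increased.

### 5.4 Lower bound for the gradient when $0<\gamma<1$

From now on $\bar u=\sin\pi x\sin\pi y$. We adapt the trapezoidal meshes of [18]. For $0\le i\le n$, take the vertices
$$z_{ij}=\ell\big(i,\ j+\tfrac14(-1)^{i+j}\big)\quad(0<j<n),\qquad z_{ij}=\ell(i,j)\quad(j=0,n).$$
Let $K_{ij}$ be the trapezoid with lower left vertex $z_{ij}$. Put $m=\lceil\ell^{-\gamma/2}\rceil$, and cut $K_{ij}$ along a diagonal whenever $m$ divides $j$. Only finitely many shapes occur, so the meshes are regular.

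Call conservative fluxes $G$ *solenoidal* if they sum to zero on each cell, and put $|G|^2=\sum_\sigma G^2$. Number the fluxes $G_r$ of a cell cyclically. The edge midpoints of a triangle are affinely independent, and those of a quadrilateral form a parallelogram. So for solenoidal $G$,
$$\|RG\|_K\simeq\max_r|G_r|\ \text{ on triangles},\qquad \|RG\|_K\simeq\max_r|G_r+G_{r+1}|\ \text{ on trapezoids}.$$
Moving down a column, one reaches a triangle within $m$ steps. Summing along this path and using Cauchy–Schwarz gives $|G|\le Cm\|RG\|$.

Put $e=\|v-\nabla\bar u\|$ and $\bar F_{K\sigma}=\int_\sigma\nabla\bar u\cdot n_{K\sigma}$. Then $F-\bar F$ is solenoidal, $RF=v$, and $\|R\bar F-\nabla\bar u\|\le C\ell$ by (10). Hence
$$|F-\bar F|\le Cm(e+\ell).\tag{24}$$

Fix a nonzero $\zeta\ge0$ in $C_c^\infty((0,\frac12)\times(0,1))$; on its support $\partial_x\bar u>0$. Put
$$a_{ij}=\zeta(i\ell,j\ell)\sin^2(\pi j/m),\qquad \psi(z_{ij})=\ell(-1)^{i+j}a_{ij}.$$
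Let $G_{K\sigma}$ be the counterclockwise increment of $\psi$ along $\sigma$. Then $G$ is solenoidal and $|G|\le C$. Increments of $\psi$ along trapezoid diagonals and triangle edges are $O(\ell/m)$, so $\|RG\|\le C/m$.

Consider an uncut $K_{ij}$ with $0<j<n-1$, and put $\epsilon=(-1)^{i+j}$. Up to $O(\ell/m)$, $G$ equals $2\epsilon\ell a_{ij}$ on the vertical sides and $-2\epsilon\ell a_{ij}$ on the other two. The length of the right side minus that of the left is $\epsilon\ell$. By the first identity in (10),
$$\sum_{\sigma\in\mathcal E_K}\bar F_{K\sigma}G_{K\sigma}=4\ell^2a_{ij}\,\partial_x\bar u(i\ell,j\ell)+O(\ell^2/m).$$
On all other cells this sum is $O(\ell^2/m)$. Multiply by $\nu_K|K|\simeq\ell^\gamma$ and sum. Since $m\to\infty$ and $m\ell\to0$, we get $\sum_\sigma\mu_\sigma\bar FG\ge c\ell^\gamma$ for large $n$.

On the other hand, let $\Phi$ interpolate $\bar u$, so that $[\Phi]=O(\ell^2)$. Applying (20) to $U-\Phi$ gives
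$$-\sum_\sigma\mu_\sigma\bar FG=\int RG\cdot(v-\nabla\bar u)+\sum_\sigma G[\Phi]+\sum_\sigma\mu_\sigma(F-\bar F)G .$$
By (24),
$$c\ell^\gamma\le C\big(e/m+\ell+\ell^\gamma m(e+\ell)\big)\le C(\ell^{\gamma/2}e+\ell).$$
As $\gamma<1$, this gives $e\ge c\ell^{\gamma/2}$ for large $n$.

### 5.5 Lower bounds for $u$

Use the octagon mesh. For $\gamma=1$, every piecewise constant function is at distance at least $c\ell$ from $\bar u$.

For $1<\gamma<2$, we have $u\to\bar u$ by (a). Since $\partial_{xy}\bar u\neq0$, (23) forces $J\ge c\ell$, so $|U|_s^2\ge c\ell^{2-\gamma}$. Testing (11) and (17) with $U$ and using (21), we get for large $n$
$$\int f(\bar u-u)=\|v-\nabla\bar u\|^2+|U|_s^2+2E(\nabla\bar u,U)+2B(f,U)\ge\tfrac12|U|_s^2-C\ell\ge c\ell^{2-\gamma}.$$

For $0<\gamma<1$, the symmetry of (11) gives, for every piecewise affine $W$,
$$\int fu\ge2\int f\,\Pi W-\|\nabla_hW\|^2-|W|_s^2 .$$
Take $W_K=\bar u(x_K)+(1-t)\nabla\bar u(x_K)\cdot(x-x_K)$ with $0<t<1$. Its jumps are $O(t\ell+\ell^2)$, so
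$$\int f(u-\bar u)\ge t\|\nabla\bar u\|^2-C\ell-C(t^2+\ell^2)\ell^{-\gamma}.$$
Choosing $t$ to be a small multiple of $\ell^\gamma$ makes the right side at least $c\ell^\gamma$ for large $n$.

In every case $\|u-\bar u\|\ge c\ell^\kappa$. This completes (b). ∎

## References

1. J. Droniou, R. Eymard, *A mixed finite volume scheme for anisotropic diffusion problems on any grid*, Numer. Math. 105 (2006); arXiv:math/0604010.
2. J. Droniou, R. Eymard, T. Gallouët, R. Herbin, *A unified approach to mimetic finite difference, hybrid finite volume and mixed finite volume methods*, arXiv:0812.2097.
3. J. Droniou, N. Nataraj, *Improved $L^2$ estimate for gradient schemes and super-convergence of the TPFA finite volume scheme*, IMA J. Numer. Anal. 38 (2018).
4. J. Droniou, L. Yemm, *Robust Hybrid High-Order method on polytopal meshes with small faces*, arXiv:2102.06414.
5. S. Cao, L. Chen, *Anisotropic error estimates of the linear nonconforming virtual element methods*, arXiv:1806.09054.
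6. K. Kobayashi, T. Tsuchiya, *Error analysis of Crouzeix–Raviart and Raviart–Thomas finite element methods*, arXiv:1712.06242.
7. P. Oswald, *Nonconforming P1 elements on distorted triangulations: lower bounds for the discrete energy norm error*, arXiv:1607.05983.
8. M. Duprez, V. Lleras, A. Lozinski, *Finite element method with local damage on the mesh*, arXiv:1808.06350.
9. A. Quiriny, V. Kučera, J. Lambrechts, N. Moës, J.-F. Remacle, *The tempered finite element method*, arXiv:2411.17564.
10. R. Zhang, S. Zhang, *Convergent finite elements on arbitrary meshes, the WG method*, CSIAM Trans. Appl. Math. 6 (2025), 651–665.
11. P. Hansbo, M. G. Larson, *Discontinuous Galerkin and the Crouzeix–Raviart element: application to elasticity*, M2AN 37 (2003).
12. L. Mu, J. Wang, X. Ye, *Weak Galerkin finite element methods on polytopal meshes*, Int. J. Numer. Anal. Model. 12 (2015), 31–53.
13. A. Hansbo, P. Hansbo, *An unfitted finite element method, based on Nitsche's method, for elliptic interface problems*, Comput. Methods Appl. Mech. Engrg. 191 (2002).
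14. L. E. Payne, H. F. Weinberger, *An optimal Poincaré inequality for convex domains*, Arch. Rational Mech. Anal. 5 (1960); M. Bebendorf, *A note on the Poincaré inequality for convex domains*, Z. Anal. Anwend. 22 (2003).
15. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
16. V. Kučera, *On necessary and sufficient conditions for finite element convergence*, arXiv:1601.02942.
17. S. C. Brenner, L. Owens, L.-Y. Sung, *A weakly over-penalized symmetric interior penalty method*, Electron. Trans. Numer. Anal. 30 (2008).
18. D. N. Arnold, D. Boffi, R. S. Falk, *Approximation by quadrilateral finite elements*, Math. Comp. 71 (2002).
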